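\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\Ree}{\mathsf{Ree}}
\newcommand{\RU}{\mathcal{R}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title{Embeddings of Ree unitals in translation planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ree unital, Ree curve, projective embedding, translation plane, Moufang plane}
\subjclass[2020]{51E20, 51A40, 05B05, 11G20}

\begin{document}

\begin{abstract}
We prove that the Ree unital $\RU(q)$ cannot be embedded in any translation plane or dual translation plane of order $q^2$. No collineation is assumed to preserve the unital. The main step is valid in every plane of order $q^2$: the feet of any point off an embedded Ree unital form a block. Its proof uses divisors on the Ree curve. We also prove that $\RU(q)$ embeds in a Moufang plane, finite or infinite, precisely when $q=3$ and the plane contains $\PG(2,8)$. For planes over a field, this is a theorem of Nagy.
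\end{abstract}

\maketitle

\section{Introduction}

A \textit{unital} of order $q$ is a $2$-$(q^3+1,q+1,1)$ design. An \textit{embedding} of a unital in a projective plane $\Pi$ sends points to points and blocks to lines, is injective, and preserves both incidence and non-incidence. It is called \textit{admissible} when every automorphism of the unital is induced by a collineation of $\Pi$. A line $\ell$ of $\Pi$ is a \textit{translation line} if the elations with axis $\ell$ act transitively on the points off $\ell$; \textit{translation points} are defined dually. A plane with a translation line is a \textit{translation plane}, and a plane with a translation point is a \textit{dual translation plane}. In a \textit{Moufang plane}, every line is a translation line. These are the planes over alternative division rings, so they include all desarguesian planes \cite{HP}.

The natural hosts for unitals of order $q$ are the planes of order $q^2$. The hermitian unital lies in $\PG(2,q^2)$, and Buekenhout \cite{Bue} constructed unitals in all translation planes of order $q^2$ whose kernel contains $\F_q$. In a plane of order $q^2$, a point $Q$ off an embedded unital lies on $q+1$ \textit{tangents}, that is, lines meeting the unital in one point. The points of contact are the \textit{feet} of $Q$. Thas \cite{Thas} proved that a unital of $\PG(2,q^2)$ is hermitian if the feet of every such point are collinear.

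Let $q$ be an odd power of $3$. The Ree group $\Ree(q)={}^2G_2(q)$ acts $2$-transitively on a set of size $q^3+1$. L\"uneburg \cite{Lun} observed that the fixed point sets of its involutions are the blocks of a unital, the \textit{Ree unital} $\RU(q)$, and he ruled out admissible embeddings of $\RU(q)$ in planes of order $q^2$. For $q>3$, Montinaro \cite{Mon} extended this to all planes of order at most $q^4$. Less is known without admissibility. By Gr\"uning \cite{Gru}, no plane of order $9$ contains $\RU(3)$, although $\PG(2,8)$ does; see also \cite{Bro}. Nagy \cite{Nagy} proved that $\RU(q)$ embeds in the plane over a field $F$ exactly when $q=3$ and $\F_8\subseteq F$. As far as we know, his is the only earlier non-embedding theorem for $q\geq 27$ that does not assume admissibility.

In this paper, we pass from planes over fields to translation planes. Our first theorem concerns the smallest Ree unital.

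\begin{theorem}\label{thm:R3}
Let $\varphi$ be an embedding of $\RU(3)$ in a projective plane $\Pi$.
\begin{enumerate}[(i)]
\item If some block is mapped to a translation line, then the image of $\varphi$ lies in a subplane isomorphic to $\PG(2,8)$.
\item If the order of $\Pi$ is a power of $3$, then no block is mapped to a translation line, and no point is mapped to a translation point.
\end{enumerate}
\end{theorem}

This gives no information when the translation line is a tangent, which is the situation of Buekenhout's parabolic unitals. The next theorem allows us to dualize that case.

\begin{theorem}\label{thm:feet}
Let $q\geq 27$, and suppose that $\RU(q)$ is embedded in an arbitrary projective plane $\Pi$ of order $q^2$. Then the feet of every point off the unital form a block. Consequently, the tangents and the points off the unital form a copy of $\RU(q)$ in the dual plane of $\Pi$.
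\end{theorem}

From these we obtain our main theorem.

\begin{theorem}\label{thm:main}
Let $q$ be an odd power of $3$.
\begin{enumerate}[(i)]
\item $\RU(q)$ has no embedding in a translation plane of order $q^2$, and none in a dual translation plane of order $q^2$.
\item $\RU(q)$ has an embedding in a Moufang plane $\Pi$ if and only if $q=3$ and $\Pi$ has a subplane isomorphic to $\PG(2,8)$.
\end{enumerate}
\end{theorem}

Some hypothesis on the plane is needed, since every unital embeds in its free completion \cite{Hall}. We expect that (i) holds for all planes of order $q^2$, but we do not prove this. Theorem \ref{thm:feet} is our result in that generality. For $q=27$, we quote a computer calculation of Eid and Duursma \cite{ED}; our own calculations can all be checked by hand.

Section \ref{sec:prelim} collects facts on $\RU(3)$, on translation planes and on the Ree curve, whose rational points are the points of $\RU(q)$. In section \ref{sec:gaps}, we determine a short interval of the Weierstrass semigroup of this curve. We use it in section \ref{sec:blocks} to characterize the blocks by a linear equivalence of divisors. Theorem \ref{thm:R3} is proved in section \ref{sec:R3}, and Theorems \ref{thm:feet} and \ref{thm:main} in section \ref{sec:Rq}.

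\section{Preliminaries}\label{sec:prelim}

The $28$ lines that miss a conic of $\PG(2,8)$ form a copy of $\RU(3)$ in the dual plane, see \cite{Gru} and \cite[Section 2]{Nagy}. Taking the conic $\{(s^2:t^2:st)\}$, we may identify the point set of $\RU(3)$ with
\begin{equation}\label{eq:R3}
\{(X:Y:Z)\in\PG(2,8) \mid Z\neq 0,\ \tr(XY/Z^2)=1\},
\end{equation}
where $\tr:\F_8\to\F_2$ is the trace. The blocks are the $63$ lines meeting this set. We fix $\gamma\in\F_8$ with $\gamma^3=\gamma+1$. Every $\RU(q)$ has a subdesign isomorphic to $\RU(3)$ \cite[Section 6]{Nagy}. By $2$-transitivity, each point and each block of $\RU(q)$ belongs to such a subdesign.

We use the standard description of translation planes \cite{HP}. The points off a translation line form a vector space $V$ over a prime field, and the other lines are the cosets of certain pairwise complementary subspaces, the \textit{components}. The components correspond to the points of the translation line.

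From here to the end of section \ref{sec:blocks}, we assume $q\geq 27$ and write
\[q=3m^2,\qquad n=q+3m+1,\qquad N=nq,\qquad M=N+n=n(q+1).\]
The \textit{Ree curve} is the smooth projective curve over $\F_q$ given by
\[y^q-y=x^m(x^q-x),\qquad z^q-z=x^{2m}(x^q-x).\]
We take the following facts from \cite{Ped,HaP}. The function $x$ has a single pole $P_\infty$, and the set $U$ of rational points consists of $P_\infty$ and the $q^3$ points $(a,b,c)\in\F_q^3$. The genus $g$ satisfies $2g-2=(3m-2)M$. The group of $\F_q$-automorphisms is $G=\Ree(q)$, and it acts on $U$ in its $2$-transitive representation. The stabilizer of $P_\infty$ contains the group of the maps
\[\psi_{a,b,c}:(x,y,z)\mapsto(x+a,\ y+a^mx+b,\ z-a^my+a^{2m}x+c)\qquad(a,b,c\in\F_q)\]
and the cyclic group $T$ of the maps $(x,y,z)\mapsto(\kappa x,\kappa^{m+1}y,\kappa^{2m+1}z)$, $\kappa\in\F_q^*$. Thus $U$ is the point set of $\RU(q)$. Taking $\kappa=-1$, we see that the blocks are the $G$-images of
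\[B_0=\{P_\infty\}\cup\{(0,b,0)\mid b\in\F_q\}.\]

All functions are defined over $\F_q$, and $f^\psi$ means $f\circ\psi$. We write $\rho(f)$ for the pole order of $f$ at $P_\infty$, and $v_0(f)$ for its order of vanishing at $P_0=(0,0,0)$. Let $R$ be the ring of functions with no pole outside $P_\infty$, and $H=\rho(R\setminus\{0\})$ the Weierstrass semigroup. Since $x$ is unramified outside $P_\infty$, the divisor of $dx$ is $(2g-2)P_\infty$. The residue theorem therefore gives
\begin{equation}\label{eq:gap}
2g-1\notin H.
\end{equation}

Put $\delta f=(f^q-f)/(x^q-x)$. The functions $w_i$ below go back to Pedersen \cite{Ped}. We verify the properties that we need.

\begin{lemma}\label{lm:table}
\begin{enumerate}[(i)]
\item The following functions of $R$ have the indicated values of $\delta$, $\rho$ and $v_0$.
\[\begin{array}{l|l|l|l}
w&\delta w&\rho(w)&v_0(w)\\ \hline
x&1&q^2&1\\
y&x^m&q^2+mq&m+1\\
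z&x^{2m}&q^2+2mq&2m+1\\
w_1=x^{3m+1}-y^{3m}&x^{3m}&N-q&3m+1\\
w_2=xy^{3m}-z^{3m}&y^{3m}&N&n\\
w_3=xz^{3m}-w_1^{3m}&z^{3m}&N+q&n+q\\
w_4=y^2-xz&(w_2-xw_1)^m&N-mq&n-m\\
w_5=z^2-yw_1&(xw_3-x^2w_2)^m&N+m&n+mq\\
w_7=w_2+yz-xw_1&(xw_2-w_3)^m&N-mq+m&n+mq-m\\
w_6=xw_4^{3m}+(w_2+w_7)^{3m}&w_4^{3m}&M-1&M-q^2\\
w_8=xw_7^{3m}+w_5^{3m}&w_7^{3m}&M&M
\end{array}\]
In particular, $\dv w_8=M(P_0-P_\infty)$.
\item The function $\pi=-w_6/w_8$ is a local parameter at $P_\infty$. With respect to $\pi$, the leading coefficient is $-1$ for $w_4,w_5,w_6$, and $1$ for the other functions of the table.
\item All functions of the table are eigenfunctions of $T$, and each element of $H$ is the pole order of an eigenfunction in $R$. Every eigenfunction $f$ is a constant multiple of $\pi^{-\rho(f)}(1+O(\pi^{q-1}))$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\delta f_1=-x^m\delta f_2$, then $\delta(xf_2^{3m}+f_1^{3m})=f_2^{3m}$. This rule gives $\delta w_1,\delta w_2,\delta w_3$. From the definitions,
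\[w_1^m=x^{m+1}-y,\quad w_2^m=x^my-z,\quad w_3^m=x^mz-w_1,\quad y^3=x^2w_1+xw_2+w_3.\]
With the first three identities, substituting $f^q=f+(x^q-x)\delta f$ yields $\delta w_4,\delta w_5,\delta w_7$. The fourth shows that $\delta(w_2+w_7)=-x^m\delta w_4$. Also $\delta w_5=-x^m\delta w_7$, so the rule applies to $w_6$ and $w_8$. The last two columns follow from $q\rho(w)=q^3+\rho(\delta w)$ and $v_0(w)=1+v_0(\delta w)$.

Choose a local parameter at $P_\infty$ for which $x$ has leading coefficient $1$. Then $w$ and $\delta w$ have the same leading coefficient. This gives the stated signs, and shows that $\pi$ agrees with the chosen parameter to first order. Hence (ii) holds.

By inspection, $T$ multiplies each $w$ of the table by $\kappa^{v_0(w)}$. So it multiplies $\pi$ by $\kappa^{-1}$, and the exponents in the expansion of an eigenfunction are congruent modulo $q-1$. Finally, $T$ acts diagonalizably on each space $\{f\in R\mid\rho(f)\leq\nu\}$.
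\end{proof}

\begin{lemma}\label{lm:action}
Let $\psi=\psi_{a,b,c}$, $B=b^{3m}$ and $C=c^{3m}$. Angle brackets denote $\F_q$-spans.
\begin{enumerate}[(i)]
\item $w_1^\psi\equiv w_1$, $w_2^\psi\equiv w_2+aw_1$ and $w_3^\psi\equiv w_3-aw_2+a^2w_1$ modulo $\langle1,x\rangle$.
\item $w_5^\psi\equiv w_5-a^mw_2$ modulo $\langle 1,x,y,z,w_1,w_4,w_7\rangle$.
\item $w_6^\psi/w_6=1+a^{3m}\pi^{3m}+O(\pi^q)$ and $w_8^\psi/w_8=1+a\pi+B\pi^{3m+1}+O(\pi^q)$.
\item If $a=0$, then $w_8^\psi\equiv w_8+Bw_3+Cw_2-B^{3m}w_1$ modulo $\langle1,x\rangle$.
\item If $a=c=0$, then $w_2^\psi=w_2+Bx$ and $w_6^\psi=w_6-Bw_2+B^2x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substitution gives (i), (ii), the first formula of (v), and
\begin{align*}
w_4^\psi&=w_4-az+(a^{m+1}-b)y-(a^{2m+1}+a^mb+c)x+b^2-ac,\\
w_7^\psi&=w_7-a^mw_4+bz+(c-a^mb)y+(a^{3m+1}+a^{2m}b+a^mc-B)x+\mathrm{const}.
\end{align*}
The operator $\delta$ is $\F_q$-linear with kernel $\F_q$, and it commutes with $\psi$. So the $3m$-th powers of these two equations determine $w_6^\psi$ and $w_8^\psi$ up to additive constants. We get (iv), and also (v), because $w_6(0,b,0)=0$. In general, we get $w_6^\psi\equiv w_6-a^{3m}w_3$ and $w_8^\psi\equiv w_8-aw_6+Bw_3$ modulo $\langle1,x,w_1,w_2\rangle$. Now (iii) follows from Lemma \ref{lm:table}.
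\end{proof}

\section{Weierstrass gaps of the Ree curve}\label{sec:gaps}

By \eqref{eq:gap}, two elements of $H$ never add up to $2g-1$. To exploit this, we use the functions
\[h_i=(xw_6)^m\,w_2^{m-2-i}\,w_3^i/w_8\qquad(0\leq i\leq m-2).\]
They have no poles outside $P_0$ and $P_\infty$. From the table and the identities
\begin{equation}\label{eq:genus}
2g-1=mq^2+(2m-1)N+(mq-3m-1),\qquad m(M-q^2+n+1)=M-1,
\end{equation}
we obtain
\begin{equation}\label{eq:h}
\rho(h_i)=2g-1-2N+iq,\qquad v_0(h_i)=iq-2n-1.
\end{equation}

\begin{proposition}\label{pr:gaps}
The only element of $H$ strictly between $2N-q$ and $2N$ is $\rho(w_1w_5)=2N-q+m$.
\end{proposition}

\begin{proof}
For $q=27$, the generators of $H$ were computed in \cite[Table 15]{ED}. Those below $2000$ are
\[729,\,810,\,891,\,918,\,921,\,972,\,999,\,1002,\,1026,\,1029,\,1032,\,1035,\,1036,\,1866.\]
So $1974=972+1002$ is the only element strictly between $1971$ and $1998$. Assume now that $m\geq9$, and put $S=\{r\mid 0<r<q,\ 2N-q+r\in H\}$. We shall use the fact that the coefficients of a polynomial of degree less than $q$ in each variable are $\F_q$-linear combinations of its values at arguments from $\F_q$.

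\smallskip
Claim 1: If $r\in S$, $0\leq k<r$ and $\binom{(1-3m)r}{k}\not\equiv0\pmod 3$, then $r-k\in S$.

Put $\nu=2N-q+r$, and choose $f=\pi^{-\nu}(1+O(\pi^{q-1}))$ in $R$. For $\psi=\psi_{a,0,0}$, Lemma \ref{lm:action}(iii) gives $\pi^\psi=\pi(1+a\pi)^{3m-1}(1+O(\pi^q))$. As $\nu\equiv r\pmod q$,
\[f^\psi=\pi^{-\nu}\Bigl(\sum_{j<q-1}\binom{(1-3m)r}{j}a^j\pi^j+O(\pi^{q-1})\Bigr).\]
Extracting the coefficient of $a^k$, we find an element of $R$ with pole order $\nu-k$.

\smallskip
Claim 2: $S$ contains no $r<m$, and no power $r$ of $3$ with $r\geq 9m$.

Suppose that $f\in R$ has $\rho(f)=2N-q+r$. In the two cases, consider respectively
\[f\,x^mw_8^{m-1-r}w_6^{r-1}w_3^2w_5^2w_2^{m-5}\qquad\text{and}\qquad f^e\,x^mw_8^{m-1}w_6^{e}w_1w_5^{m-1-3e},\]
where $e=2m^2/r$ is an integer not exceeding $2m/9$. All exponents are nonnegative. By \eqref{eq:genus}, the product has pole order $2g-1$, contrary to \eqref{eq:gap}.

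\smallskip
Claim 3: $2m\notin S$ and $3m\notin S$.

Since $m\geq9$, \eqref{eq:h} shows that $h_3,h_4\in R$. Put $u_j=w_j/w_8$. At $P_\infty$, the functions $u_3,u_2,u_1$ vanish to order $3m+1$, $n$ and $n+q$, respectively. For $\psi=\psi_{0,b,c}$, Lemma \ref{lm:action} shows that $\psi$ multiplies each of $x,w_6^m,w_2,w_3$ by $1+O(\pi^{4q})$. Hence
\[h_i^\psi=h_i\bigl((1+Bu_3+Cu_2-B^{3m}u_1)^{-1}+O(\pi^{4q})\bigr).\]
Modulo $\pi^{4q}$, the inverse is a polynomial in $B,C$ of degree less than $6m<q$. Its coefficients at $B^{2m}$, $C$ and $B^{3m}$ are $u_3^{2m}$, $-u_2$ and $u_1-u_3^{3m}$. Thus $R$ contains functions
\begin{gather*}
f_1=h_3\bigl(u_3^{2m}+O(\pi^{4q})\bigr),\qquad f_2=h_3\bigl(u_2+O(\pi^{4q})\bigr),\\
f_3=h_4\bigl(u_1-u_3^{3m}+O(\pi^{4q})\bigr).
\end{gather*}
Since $w_j^q(1-w_j^{1-q})=(x^q-x)\delta w_j$, we have
\[\Bigl(\frac{w_2^2}{w_1w_3}\Bigr)^q\equiv\Bigl(\frac{y^2}{xz}\Bigr)^{3m}=1+\Bigl(\frac{w_4}{xz}\Bigr)^{3m}\pmod{\pi^{q^2(q-1)}}.\]
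As $w_4/(xz)=O(\pi^{q^2-q})$, it follows that $h_3u_2/(h_4u_1)=w_2^2/(w_1w_3)=1+O(\pi^{3m(q-1)})$. Therefore $f_2-f_3=h_4(u_3^{3m}+O(\pi^{4q}))$. By \eqref{eq:h},
\[\rho(f_1)=2g-1-(2N-q+2m),\qquad\rho(f_2-f_3)=2g-1-(2N-q+3m),\]
and the claim follows from \eqref{eq:gap}.

\smallskip
Now let $r\in S$ and $r\neq m$. We apply Claim 1 together with Lucas' theorem. If $r<3m$, then $m\nmid r$ by Claim 3, and $k=m\lfloor r/m\rfloor$ produces an element of $S$ below $m$. This contradicts Claim 2. If $r\geq3m$, then taking for $k$ the remainder of $r$ modulo $3m$, we may assume that $3m\mid r$. Then $(1-3m)r\equiv r\pmod q$. Let $d$ be the largest power of $3$ dividing $r$. The choice $k=r-d$ gives $d\in S$. As $d\geq3m$, this contradicts Claim 2 or Claim 3.
\end{proof}

\section{Blocks as divisors on the Ree curve}\label{sec:blocks}

We identify a subset of $U$ with the sum of its points, and write $\sim$ for linear equivalence. The functions $x^q-x$ and $w_8^\psi$ show that
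\begin{equation}\label{eq:equiv}
U\sim(q^3+1)P_\infty,\qquad MP\sim MP_\infty\quad(P\in U).
\end{equation}
In particular, $G$ fixes the class of $MP_\infty$. We first record a lemma on power series.

\begin{lemma}\label{lm:series}
Let $a_p,\beta_p\in\F_q$ for $1\leq p\leq q$. Suppose that the $a_p$ take at most three values, one of which is $0$, and that
\[\prod_{p=1}^q(1-a_p\pi+\beta_p\pi^{3m+1})\equiv1\pmod{\pi^{q-m}}.\]
Then all $a_p$ are $0$.
\end{lemma}

\begin{proof}
Suppose not. The product equals $T_1T_2$, where
\[T_1=\prod_p(1-a_p\pi),\qquad T_2=\prod_p\Bigl(1+\frac{\beta_p\pi^{3m+1}}{1-a_p\pi}\Bigr).\]
Let $d$ be the largest power of $3$ that divides the multiplicities of all nonzero values among the $a_p$. These multiplicities are less than $q$, so $d\leq q/3$. The logarithmic derivative of $T_1^{1/d}$ is a nontrivial linear combination of at most two series $(1-a\pi)^{-1}$, so it has order at most $1$. Hence $T_1-1$ has order $j\in\{d,2d\}$. As $j\leq 2q/3<q-m$, the order of $T_2-1$ is $j$ as well.

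Let $e_i(a)$ be the $i$-th elementary symmetric function of those $\beta_p$ for which $a_p=a$. Choose $i\geq1$ minimal such that some $e_i(a)\neq0$. Then
\[T_2\equiv1+\pi^{i(3m+1)}\Sigma\pmod{\pi^{(i+1)(3m+1)}},\qquad\Sigma=\sum_ae_i(a)(1-a\pi)^{-i},\]
and $i<m$ because $j<q$. In $(1-a\pi)^{-i}=(1-a\pi)^{m-i}/(1-a^m\pi^m)$, the coefficients of $1,\pi^m,\pi^{2m}$ are $1,a^m,a^{2m}$. By Vandermonde's determinant, $\Sigma$ has order $k\leq2m$. Thus $j=3mi+(i+k)$ with $0<i+k<3m$. So $j$ exceeds $3m$ and is not divisible by $3m$. This is impossible for $j\in\{d,2d\}$.
\end{proof}

\begin{proposition}\label{pr:blocks}
A set $F\subseteq U$ of size $q+1$ is a block of $\RU(q)$ if and only if $2nF\sim2MP_\infty$.
\end{proposition}

\begin{proof}
Both conditions are $G$-invariant. The function $w_2^2-xw_6$ has pole order $2N=2nq$, and it vanishes to order $2n$ at $P_0$. By Lemma \ref{lm:action}(v), it is fixed by all $\psi_{0,b,0}$. Hence its divisor is $2nB_0-2MP_\infty$, and all blocks satisfy the equivalence.

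Conversely, let $\dv f=2nF-2MP_\infty$, where $f$ has leading coefficient $1$ at $P_\infty$. We may assume that $P_0,P_\infty\in F$. Then $f\in R$ and $\rho(f)=2N$. Put $F'=F\setminus\{P_\infty\}$. We prove $F=B_0$ in three steps.

\smallskip
Claim 1: $x$ takes at most three values on $F'$.

By Proposition \ref{pr:gaps}, there are $\lambda,\mu\in\F_q$ such that
\begin{equation}\label{eq:f}
f=w_2^2+\lambda w_1w_5+\mu w_1w_2+f_1,\qquad\rho(f_1)<2N-q.
\end{equation}
Let $(a,b,c)\in F'$ and $\psi=\psi_{a,b,c}$. By Lemma \ref{lm:action}(i) and (ii),
\[f^\psi-w_2^2-\lambda w_1w_5=(\mu+2a-\lambda a^m)w_1w_2+f_2,\qquad\rho(f_2)<2N-q.\]
Each term on the left vanishes to order at least $2n$ at $P_0$. So by \eqref{eq:h}, the product of the left side with $h_1$ lies in $R$. If $\mu+2a-\lambda a^m\neq0$, this product has pole order $2g-1$, contrary to \eqref{eq:gap}. Hence $\lambda a^m-2a=\mu$. The additive map $a\mapsto\lambda a^m-2a$ of $\F_q$ has a kernel of size at most $3$, since $\gcd(m-1,q-1)=2$.

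\smallskip
Claim 2: $x$ vanishes on $F'$.

For $p=(a_p,b_p,c_p)\in F'$, put $t_p=w_8\circ\psi_{a_p,b_p,c_p}^{-1}$. Then $\dv t_p=M(p-P_\infty)$. By Lemma \ref{lm:action}(iii), there is $\beta_p\in\F_q$ with
\[t_p/w_8=1-a_p\pi+\beta_p\pi^{3m+1}+O(\pi^q).\]
Comparing divisors and leading coefficients, we get $f^{q+1}=\prod_{p\in F'}t_p^2$. By \eqref{eq:f} and Lemma \ref{lm:table}, both $\pi^{2N}f$ and $\pi^Mw_8$ are congruent to $1$ modulo $\pi^{q-m}$. So the same holds for $\prod_p(t_p/w_8)^2$, and hence for $\prod_p(t_p/w_8)$. As $P_0\in F'$, Lemma \ref{lm:series} proves the claim.

\smallskip
Claim 3: $z$ vanishes on $F'$.

Every nonconstant $h\in R$ has $\rho(h)\geq q^2$, because $h^q-h$ has at least $q^3$ zeros. Let $\iota\in G$ interchange $P_0$ and $P_\infty$. The functions $x$ and $\pi^\iota$ lie in $R$, have pole order $q^2$, and vanish at $P_0$. Hence they are proportional. Applying Claim 2 to $\iota^{-1}(F)$, we see that $w_6$ vanishes on $F'$. Now $w_6(0,b,c)=(c^{3m}+bc)^{3m}$, so every point $(0,b,c)\in F'$ satisfies $c^{3m}+bc=0$. The same argument applies to the set $\psi_{0,-b,-c}(F)$, which contains $P_\infty$, $P_0$ and $(0,-b,-c)$. Thus also $-c^{3m}+bc=0$, and $c=0$.

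\smallskip
We have shown that $F\subseteq B_0$, and both sets have size $q+1$.
\end{proof}

\section{$\RU(3)$ in translation planes and their duals}\label{sec:R3}

\begin{proof}[Proof of Theorem \ref{thm:R3}(i)]
We denote the element $e_0+e_1\gamma+e_2\gamma^2$ of $\F_8$ by the digit $e_0+2e_1+4e_2$. The odd digits are the elements of trace $1$. In \eqref{eq:R3}, introduce affine coordinates by $(X:Y:Z)=(\xi:\eta:\xi+1)$. The line at infinity is a block, formed by the slopes $1,3,5,7$. We may assume that this block is mapped to the translation line. The other $24$ points $(\xi,\eta)$ form the set
\[\bigl(\{2,5\}\times\{2,3,6,7\}\bigr)\cup\bigl(\{4,7\}\times\{2,3,4,5\}\bigr)\cup\bigl(\{3,6\}\times\{4,5,6,7\}\bigr).\]
The unital is invariant under the Frobenius map $\Phi:(\xi,\eta)\mapsto(\xi^2,\eta^2)$ and under the maps
\[\tau_\lambda:(\xi,\eta)\mapsto(\xi,\ \eta+(\lambda^2+\lambda)\xi+\lambda)\qquad(\lambda\in\F_8).\]
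The latter act transitively on the four odd slopes, and on the four even slopes.

We label a point by the word $ijk$, where $i=\eta+\xi$, $j=\eta+3\xi$, $k=\eta+5\xi$ are the intercepts of the blocks of slopes $1,3,5$ through it. The $24$ points are
\begin{equation}\label{eq:words}
043,\ 036,\ 075,\quad 230,\ 273,\ 257,\quad 407,\ 415,\ 423,\quad 674,\ 650,\ 601
\end{equation}
and their images under $\tau_1$, which adds $1\in\F_8$ to each of the three entries.

Let $V_1,V_3,V_5$ be the components corresponding to the slopes $1,3,5$. Write $V=W\oplus W$ so that $V_1=0\oplus W$, $V_3=W\oplus0$ and $V_5=\{(w,-w)\mid w\in W\}$. Then there are injective maps $A,B,C:\F_8\to W$ such that every point $ijk$ satisfies
\begin{equation}\label{eq:ABC}
\varphi(ijk)=(A_i,B_j),\qquad A_i+B_j+C_k=0.
\end{equation}
Put $a_i=A_{i+1}-A_i$, with indices in $\F_8$, so that $a_{i+1}=-a_i$. Define $b_j$ and $c_k$ likewise. Then $a_i+b_j+c_k=0$ for all words in \eqref{eq:words}. Put $r=a_4$, $s=a_6$ and $u=b_0\neq0$. Nine of the words give the following equations, to be read row by row; the coefficients are integers.
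\[\begin{array}{lll}
407:\ c_6=r+u,&415:\ c_4=r-u,&601:\ c_0=s+u,\\
650:\ b_4=2s+u,&674:\ b_6=r+s-u,&075:\ a_0=2r+s-2u,\\
036:\ b_2=3r+s-u,\quad&257:\ a_2=r+2s+2u,\quad&423:\ c_2=4r+s-u.
\end{array}\]
Now $043$ gives $2s-2r=0$, and $230$ gives $2s-2r+4u=0$. Hence $4u=0$, and \textit{$V$ has characteristic $2$}.

In particular, $a_0=a_6$. Under the identification $W=V/V_1$, this equation refers only to the images of the blocks of slope $1$. Applying it to the embedding $\varphi\circ\Phi$, we get $a_0=a_2$, that is, $r=s$. Thus $a_i=r$ and $c_k=r+u$ for all $i,k$. Adding the equations \eqref{eq:ABC} for $036$, $230$, $407$ and $601$, we find
\[A_0+A_2+A_4+A_6=c_0+c_6=0.\]
So $A$ is an $\F_2$-affine map. Replacing $\varphi$ by a suitable $\varphi\circ\tau_\lambda$, we see that $B$ is $\F_2$-affine too. Consequently, the restriction of $\varphi$ to the $24$ points extends to an injective $\F_2$-affine map $\F_8^2\to V$. After a translation, we may assume that this extension $L$ is linear.

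We show that $L$ maps each of the nine $1$-dimensional $\F_8$-subspaces into a component. For slope $1$, this holds by construction. For slope $0$, it holds because the differences of the points on the block $\eta=2$ span the subspace over $\F_2$. The differences on the blocks $\xi=2$ and $\xi=4$ form the groups $\{0\}\times\{0,1,4,5\}$ and $\{0\}\times\{0,1,6,7\}$. Both are mapped into the component containing $L(0,1)$, and together they span the vertical subspace. These facts also show that the affine extension of $\varphi$ is unique. Hence the remaining six slopes are covered by applying the results for slopes $0$ and $1$ to the embeddings $\varphi\circ\tau_\lambda$.

The nine components so obtained are distinct, since any two of the subspaces span $\F_8^2$ and the image of $L$ lies in no single component. Therefore $L$ embeds the affine plane over $\F_8$ in $\Pi$. Adding the translation line and nine of its points, we obtain the required subplane.
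\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:R3}(ii)]
We have just seen that a block on a translation line forces characteristic $2$. It remains to treat translation points.

Let $\omega\in\F_{64}$ have order $3$, and identify the point $(X:Y:1)$ with $w=(X+1)+(Y+1)\omega$. Then \eqref{eq:R3} becomes $\{w\in\F_{64}\mid\tr(w^9)=0\}$. Choose $\zeta$ of order $9$ with $\zeta+\zeta^{-1}=\gamma$. The points of the unital are $0$ and
\[[i,r]=\zeta^i\gamma^{2^r}\qquad(i\in\mathbb{Z}/9,\ r\in\mathbb{Z}/3).\]
The nine blocks through $0$ are obtained by fixing $i$. The automorphisms $w\mapsto\zeta w$ and $w\mapsto w^{16}$ act as
\[\sigma:[i,r]\mapsto[i+1,r],\qquad\tau:[i,r]\mapsto[-2i,r+1],\]
and they generate a group of order $27$. The lines $w+w^8=\gamma$ and $w+w^8=\gamma^3$ give the blocks
\[D=\{[\pm3,0],[\pm4,2]\},\qquad E=\{[\pm2,0],[\pm1,1]\}.\]
The set $\mathcal{B}$ of the $54$ blocks not containing $0$ consists of the blocks $\sigma^k\tau^lD$ and $\sigma^k\tau^lE$.

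Suppose that $\varphi(0)$ is a translation point. By duality, the lines not through $\varphi(0)$ form a vector space $V$ over $\F_3$. The lines $\ell$ through $\varphi(0)$ correspond to components $V_\ell$, and two elements of $V$ meet on $\ell$ exactly when their difference lies in $V_\ell$. Let $p,p'$ be nonzero points of a block through $0$, and let $o,o'$ be nonzero points of another such block. Then $v=\varphi|_{\mathcal{B}}$ satisfies
\begin{equation}\label{eq:par}
v(po)-v(po')-v(p'o)+v(p'o')=0,
\end{equation}
where $po$ denotes the joining block. Indeed, the left side lies in two different components. Composing with a linear form, we obtain a nonconstant solution $v:\mathcal{B}\to\F_3$ of all equations \eqref{eq:par}.

The $3$-group $\langle\sigma,\tau\rangle$ acts on the $\F_3$-space of solutions modulo constants, so it fixes a nonzero vector. Hence there is a nonconstant solution with $v\circ\sigma=v+\lambda$ and $v\circ\tau=v+\mu$, where $\lambda,\mu\in\F_3$. Normalize it by $v(D)=0$, and put $\nu=v(E)$. With rows indexed by $r$ and columns by $r'$, the blocks joining $[1,r]$ to $[-1,r']$, and their values, are
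\[\begin{bmatrix}\tau D&\sigma^2\tau D&\sigma^4D\\ \sigma^{-2}\tau D&E&\sigma^{-3}\tau E\\ \sigma^{-4}D&\sigma^3\tau E&\tau^2E\end{bmatrix},
\qquad
\begin{bmatrix}\mu&\mu-\lambda&\lambda\\ \mu+\lambda&\nu&\mu+\nu\\ -\lambda&\mu+\nu&\nu-\mu\end{bmatrix}.\]
By \eqref{eq:par}, any two rows of the second matrix differ by a constant vector. The first two rows give $\lambda=\mu=\nu$, and the last two give $\lambda-\mu=\mu$. So $\lambda=\mu=\nu=0$ and $v$ is constant, a contradiction.
\end{proof}

\section{Embeddings of $\RU(q)$, $q\geq27$}\label{sec:Rq}

\begin{proof}[Proof of Theorem \ref{thm:feet}]
A point of the unital lies on $q^2$ blocks, hence on exactly one tangent. The $q^3+1$ tangents and the $q^2(q^2-q+1)$ blocks account for all lines of $\Pi$. Let $Q$ be a point off the unital, and $F$ its set of feet. Counting the points of the unital on the $q^2+1$ lines through $Q$, we see that $|F|=q+1$ and that $U\setminus F$ is a disjoint union of $q^2-q$ blocks. By \eqref{eq:equiv} and Proposition \ref{pr:blocks},
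\[2nF\sim\bigl(2n(q^3+1)-2M(q^2-q)\bigr)P_\infty=2MP_\infty.\]
By the other implication of Proposition \ref{pr:blocks}, $F$ is a block.

Given a block $B$, the tangents at two of its points meet in a point $B^*$ off the unital. The feet of $B^*$ form a block containing these two points, so this block is $B$. Hence $B\mapsto B^*$ is a bijection from the blocks onto the points off the unital. Moreover, $B^*$ lies on the tangent $p^*$ at $p$ if and only if $p\in B$. Thus $p\mapsto p^*$, $B\mapsto B^*$ is an embedding of $\RU(q)$ in the dual plane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The case $q=3$ is contained in \cite{Gru}. Let $q\geq27$, and suppose that $\RU(q)$ is embedded in a plane $\Pi$ of order $q^2$. By Theorem \ref{thm:feet}, it is also embedded in the dual plane. So it suffices to show that $\Pi$ has no translation line $\ell$.

If $\ell$ is a block, we restrict the embedding to a subdesign $\RU(3)$ containing this block. This contradicts Theorem \ref{thm:R3}(ii). Otherwise $\ell$ is the tangent $p^*$ at some point $p$, and the embedding in the dual plane maps $p$ to a translation point. Restricting it to a subdesign $\RU(3)$ through $p$, we contradict Theorem \ref{thm:R3}(ii) again.

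(ii) Let $\Pi$ be a Moufang plane. By Theorem \ref{thm:R3}(i), every copy of $\RU(3)$ in $\Pi$ lies in a subplane isomorphic to $\PG(2,8)$. Together with \eqref{eq:R3}, this settles the case $q=3$. Nagy \cite[Theorem 2]{Nagy} proved that if all copies of $\RU(3)$ in a projective plane lie in pappian subplanes, then no $\RU(q)$ with $q\geq27$ embeds in that plane. This applies to $\Pi$ and completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bro} A.~E. Brouwer, Some unitals on $28$ points and their embeddings in projective planes of order $9$, in: \textit{Geometries and groups}, Lecture Notes in Math. 893, Springer, 1981, 183--188.

\bibitem{Bue} F. Buekenhout, Existence of unitals in finite translation planes of order $q^2$ with a kernel of order $q$, \textit{Geom. Dedicata} 5 (1976), 189--194.

\bibitem{ED} A. Eid and I. Duursma, Smooth embeddings for the Suzuki and Ree curves, in: \textit{Algorithmic arithmetic, geometry, and coding theory}, Contemp. Math. 637, Amer. Math. Soc., 2015, 251--291. The table number refers to arXiv:1311.1999.

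\bibitem{Gru} K. Gr\"uning, Das kleinste Ree-Unital, \textit{Arch. Math. (Basel)} 46 (1986), 473--480.

\bibitem{Hall} M. Hall, Projective planes, \textit{Trans. Amer. Math. Soc.} 54 (1943), 229--277.

\bibitem{HaP} J.~P. Hansen and J.~P. Pedersen, Automorphism groups of Ree type, Deligne--Lusztig curves and function fields, \textit{J. Reine Angew. Math.} 440 (1993), 99--109.

\bibitem{HP} D.~R. Hughes and F.~C. Piper, \textit{Projective planes}, Grad. Texts in Math. 6, Springer, 1973.

\bibitem{Lun} H. L\"uneburg, Some remarks concerning the Ree groups of type $(G_2)$, \textit{J. Algebra} 3 (1966), 256--259.

\bibitem{Mon} A. Montinaro, On the Ree unital, \textit{Des. Codes Cryptogr.} 46 (2008), 199--209.

\bibitem{Nagy} G.~P. Nagy, Embeddings of Ree unitals in a projective plane over a field, arXiv:2007.10464 (2020).

\bibitem{Ped} J.~P. Pedersen, A function field related to the Ree group, in: \textit{Coding theory and algebraic geometry}, Lecture Notes in Math. 1518, Springer, 1992, 122--131.

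\bibitem{Thas} J.~A. Thas, A combinatorial characterization of Hermitian curves, \textit{J. Algebraic Combin.} 1 (1992), 97--102.

\end{thebibliography}

\end{document}
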